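\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{framed}

\newtheorem{thm}{Theorem}
\newtheorem{setting}[thm]{Setting}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{{\varepsilon}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\indiq}{{\mathbf 1}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title[A short proof for the first visit algorithm]{Markov decision processes: a short proof of
convergence for the Monte-Carlo first visit algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Delattre and Fournier proved that the Monte-Carlo first visit algorithm converges, in any finite
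Markov decision process with discount factor $\gamma<1/2$. We give a short proof of their theorem,
in its general form: the asymptotic loss $\delta$ of the policies satisfies $\delta\leq 2\gamma\delta$.
We also show that this general form is false when $\gamma=1/2$.
\end{abstract}

\maketitle

\section{Introduction}

In a Markov decision process (MDP), a controller moves through a set of states by selecting actions,
and tries to maximize the mean of the sum of its rewards, discounted by a factor $\gamma$.
The Monte-Carlo \emph{first visit algorithm} (FVA) looks for a good policy using simulations only.
It stores, for each state/action pair, the average of the returns observed after the first visit
to this pair in the past episodes, and it plays the next episode almost greedily with respect to
these averages. See Singh-Sutton \cite{ss} and Sutton-Barto \cite[Chapter 5]{sb}. The difficulty is that
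the averages mix returns produced by different policies, in proportions that vary from one pair to another.

\vip

Tsitsiklis \cite{t} obtained convergence for all $\gamma<1$ for a variant in which all the
components are updated at the same rate, and Liu \cite{l} treated the undiscounted case.
Wang-Yuan-Shao-Ross \cite{wysr} deal with MDPs in which optimal policies never revisit a state, and
Winnicki-Srikant \cite{ws} with an algorithm using lookahead. Oliviers-Vinnicombe \cite{ov1} only need
equal rates among the actions of each state, for a variant that updates the initial pair of each episode.
In \cite{ov2}, they give strong evidence that first visit averages may fail when $\gamma$ is close to $1$
and the starting pairs are chosen adaptively.

\vip

Delattre-Fournier \cite{df} proved that the FVA converges in every finite MDP when $\gamma<1/2$,
and that so does a large class of algorithms with random learning rates. Their proof combines the
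theory of the Bellman equation, an approximate contraction estimate with constant $\gamma/(1-\gamma)$,
a Robbins-Monro lemma, and an abstract result on stochastic approximation
\cite[Proposition 11]{df}, established in six steps by comparison with auxiliary sequences.
We know of no other proof. In particular Chen \cite[Appendix E]{c}, who treats a related algorithm when $\gamma<1/2$,
relies on that same proposition.

\vip

We prove the same two theorems, under the same assumptions, by following the loss of the policy
rather than the error of the estimate. Let $\pi^k$ be the $k$-th policy, $Q^k$ the $k$-th estimate, and
$$
\delta=\limsup_k\,\max_x\,[V^*(x)-V_{\pi^k}(x)].
$$
This number is finite, since value functions are bounded. The true action values $Q_{\pi^k}$
asymptotically lie between $Q^*-\gamma\delta$ and $Q^*$. So does $Q^k$, which is a noisy average of them.
Replacing $Q_{\pi^k}$ by $Q^k$ thus costs at most $\gamma\delta$, and so does replacing $Q^k$ by $Q^*$.
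As $\pi^k$ is almost greedy for $Q^k$, we get $\delta\leq2\gamma\delta$.

\vip

No contraction estimate, stability argument or fixed point theorem is needed, and we do not even use that an
optimal policy exists. Besides the Markov property, the only result we quote is that a martingale
bounded in $L^2$ converges a.s.\ \cite[Section 12.1]{w}.

\vip

Several ingredients come from earlier work. From \cite{df} we keep the framework, the filtration attached
to each pair, and the idea that the one-sided bound $Q_\pi\leq Q^*$ is what allows one to reach $1/2$.
The averaging statement, Lemma~\ref{avg}, is of a standard type: a version for greedy deterministic
policies and scalar learning rates is \cite[Lemma 4]{ov1}. We prove it by absorbing the tail of the noise
into the iterate, a classical device, see Kushner-Yin \cite{ky}. The final chain of inequalities is
a relative of the bound of Singh-Yee \cite{sy} on the loss of a greedy policy. Our contribution is
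to close these estimates on the single number $\delta$, which removes the need for the abstract result.
We also settle the case $\gamma=1/2$, left open in \cite{df} for the general class of algorithms.

\subsection*{Plan of the paper}
Section \ref{nr} contains the definitions and the statements. The averaging lemma is proved in
Section \ref{savg}. We deduce the convergence of the general algorithm in Section~\ref{sgen} and that of the FVA
in Section \ref{sfv}. Section \ref{sce} concerns $\gamma=1/2$. The three elementary facts about MDPs that we use
are checked in Appendix \ref{app}.

\section{Notation and results}\label{nr}

\subsection{The model}

We work in the framework of \cite{df}.

\begin{setting}\label{set}
The state space $\cX$ and the action sets $\cA_x$, $x\in\cX$, are finite and non-empty, and
$\cZ=\{(x,a):x\in\cX,\,a\in\cA_x\}$. To each $(x,a)\in\cZ$ and $y\in\cX$ are attached a transition law
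$P(x,a,\cdot)$ on $\cX$ and a reward law $S(x,a,y,\cdot)$ on $\rr$, with
$$
K=\max_{x,a,y}\int_\rr u^2S(x,a,y,\dd u)<\infty.
$$
The discount factor is $\gamma\in[0,1)$.
\end{setting}

A \emph{policy} $\Pi$ assigns a law $\Pi(h,\cdot)$ on $\cA_{x_t}$ to each history
$h=(x_0,a_0,\dots,x_{t-1},a_{t-1},x_t)$. It is \emph{stationary Markov} (SM) if this law is of the form
$\pi(x_t,\cdot)$, and we then call it $\pi$. An \emph{episode} $(X_0,A_0,X_1,R_1,A_1,\dots)$ under $\Pi$ is
obtained by drawing successively for $t\geq0$, each time conditionally on everything drawn before,
$$
A_t\sim\Pi((X_0,A_0,\dots,X_t),\cdot),\qquad X_{t+1}\sim P(X_t,A_t,\cdot),\qquad
R_{t+1}\sim S(X_t,A_t,X_{t+1},\cdot).
$$
We say that the episode starts from $x\in\cX$ if $X_0=x$, and from $(x,a)\in\cZ$ if moreover $A_0=a$ is imposed.
Its \emph{return} is $G=\sum_{t\geq0}\gamma^tR_{t+1}$, with $0^0=1$.

\subsection{Value functions}

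Let $V_\Pi(x)$ be the mean return under $\Pi$ starting from $x$, and let $V^*(x)=\sup_\Pi V_\Pi(x)$, the
supremum running over all policies. With $r(x,a)=\sum_yP(x,a,y)\int_\rr uS(x,a,y,\dd u)$ and for $\pi$ a SM
policy, we put
\begin{equation}\label{defq}
\begin{aligned}
Q_\pi(x,a)&=r(x,a)+\gamma\sum_{y\in\cX}P(x,a,y)V_\pi(y),\\
Q^*(x,a)&=r(x,a)+\gamma\sum_{y\in\cX}P(x,a,y)V^*(y).
\end{aligned}
\end{equation}
The following facts are classical, see Puterman \cite{p} or Appendix \ref{app}.

\begin{lem}\label{known}
(i) For any policy and any start, $\E[G^2]\leq C$, where $C=K/(1-\gamma)^2$.
In particular, all the functions $|V_\Pi|$ and $|V^*|$ are bounded by $\sqrt C$.

(ii) If $\pi$ is SM, then $Q_\pi(x,a)$ is the mean return under $\pi$ starting from $(x,a)$, and
$V_\pi(x)=\sum_{a\in\cA_x}\pi(x,a)Q_\pi(x,a)$.

(iii) For all $x\in\cX$, $V^*(x)\leq\max_{a\in\cA_x}Q^*(x,a)$.
\end{lem}

\subsection{The general algorithm}

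The algorithms below produce a sequence of episodes, the $k$-th one being written
$(X^k_0,A^k_0,X^k_1,R^k_1,A^k_1,\dots)$ for $k\geq1$. Let $\cF^k$ be the $\sigma$-field generated by the first
$k$ episodes, $\cF^0$ being trivial, and let $\cG^k_n$ be generated by the $k$-th episode up to and
including $A^k_n$. For $z\in\cZ$, the time of first visit and the return that follows it are
$$
\tau^k_z=\inf\{t\geq0:(X^k_t,A^k_t)=z\}\qquad\hbox{and}\qquad
G^k_z=\sum_{t\geq0}\gamma^tR^k_{\tau^k_z+t+1},
$$
with $\tau^k_z=\infty$ and $G^k_z=0$ if $z$ is not visited. The information available when episode $k+1$ first
reaches $z$ is
$$
\cI^k_z=\cF^k\lor\cG^{k+1}_{\tau^{k+1}_z}.
$$

\begin{oframed}
\centerline{Algorithm 1 (general algorithm)}
\vip
\noindent Fix a deterministic $Q^0:\cZ\to\rr$. For $k=0,1,\dots$, do the following.
\vip
\noindent (a) Choose an $\cF^k$-measurable $\e_k:\cX\to[0,1]$. With $B_k(x)=\argmax_{a\in\cA_x}Q^k(x,a)$, set
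\begin{equation}\label{pol}
\pi^k(x,a)=\frac{\e_k(x)}{|\cA_x|}+(1-\e_k(x))\frac{\indiq_{\{a\in B_k(x)\}}}{|B_k(x)|}.
\end{equation}
(b) Choose an $\cF^k$-measurable law $\nu_k$ on $\cZ$. Conditionally on $\cF^k$, run episode $k+1$ under
$\pi^k$, starting from a pair drawn from $\nu_k$.
\vip
\noindent (c) For each $z\in\cZ$, choose an $\cI^k_z$-measurable $\alpha_k(z)\in[0,1]$ and set
\begin{equation}\label{upd}
Q^{k+1}(z)=(1-\lambda_k(z))Q^k(z)+\lambda_k(z)G^{k+1}_z,\quad\hbox{where}\quad
\lambda_k(z)=\alpha_k(z)\indiq_{\{\tau^{k+1}_z<\infty\}}.
\end{equation}
\end{oframed}

Here is \cite[Theorem 3]{df}.

\begin{thm}\label{gen}
Let $\gamma\in[0,1/2)$. Suppose that in Algorithm 1, a.s., for all $x\in\cX$ and $z\in\cZ$,
\begin{equation}\label{hyp}
\lim_k\e_k(x)=0,\qquad\sum_{k\geq0}\lambda_k(z)=\infty,\qquad\sum_{k\geq0}\lambda_k(z)^2<\infty.
\end{equation}
Then a.s., $V_{\pi^k}(x)\to V^*(x)$ for all $x\in\cX$, and $Q^k(z)\to Q^*(z)$ for all $z\in\cZ$.
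\end{thm}

This statement fails for each $\gamma\in(1/2,1)$, see \cite[Proposition 4]{df}, which builds on
Bertsekas-Tsitsiklis \cite[Example 5.12]{bt}. Using the same MDP, we show that it fails at the
endpoint too. This does not say anything about the FVA itself.

\begin{prop}\label{half}
Let $\gamma=1/2$, $\cX=\{e\}$ and $\cA_e=\{0,1\}$, action $a$ giving the deterministic reward $a$.
The parameters of Algorithm 1 can be chosen so that \eqref{hyp} holds, while $V_{\pi^k}(e)=2$ for even $k$
and $V_{\pi^k}(e)=0$ for odd $k$.
\end{prop}

\subsection{The first visit algorithm}

We count the episodes that visit a pair through
$$
N_k(z)=\sum_{i=1}^k\indiq_{\{\tau^i_z<\infty\}}\qquad\hbox{and}\qquad N_k(x)=\sum_{a\in\cA_x}N_k(x,a).
$$

\begin{oframed}
\centerline{Algorithm 2 (first visit algorithm)}
\vip
\noindent Fix $\theta>0$ and a law $\mu_0$ on $\cX$. For $k=0,1,\dots$, set
$$
Q^k(z)=\frac1{N_k(z)}\sum_{i=1}^k\indiq_{\{\tau^i_z<\infty\}}G^i_z\qquad\hbox{and}\qquad
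\e_k(x)=\frac1{(1+N_k(x))^\theta},
$$
with $Q^k(z)=0$ if $N_k(z)=0$. Define $\pi^k$ by \eqref{pol} and, conditionally on $\cF^k$, run episode $k+1$
under $\pi^k$, starting from a state drawn from $\mu_0$.
\end{oframed}

The main result of \cite{df}, Theorem 5 there, reads as follows.

\begin{thm}\label{fva}
Let $\gamma\in[0,1/2)$ and $\theta\in(0,1]$, and let $\mu_0$ charge every state. Then in Algorithm~2,
a.s., $V_{\pi^k}(x)\to V^*(x)$ for all $x\in\cX$.
\end{thm}

\section{An averaging lemma}\label{savg}

The next lemma concerns one pair at a time. It holds for any $\gamma\in[0,1)$, and it does not matter here how
$\pi^k$ depends on the first $k$ episodes.

\begin{lem}\label{avg}
Consider Algorithm 1 and assume \eqref{hyp}. Almost surely, for all $z\in\cZ$,
$$
\liminf_kQ_{\pi^k}(z)\leq\liminf_kQ^k(z)\leq\limsup_kQ^k(z)\leq\limsup_kQ_{\pi^k}(z).
$$
\end{lem}

\begin{proof}
Fix $z$ and write $\lambda_k=\lambda_k(z)$, $m_k=Q_{\pi^k}(z)$ and
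$\xi_{k+1}=\indiq_{\{\tau^{k+1}_z<\infty\}}(G^{k+1}_z-m_k)$. Then \eqref{upd} becomes
\begin{equation}\label{rec}
Q^{k+1}(z)=(1-\lambda_k)Q^k(z)+\lambda_km_k+\lambda_k\xi_{k+1}.
\end{equation}

{\it Step 1: the series $\sum_k\lambda_k\xi_{k+1}$ converges a.s.}
Since $\cF^k\subset\cI^k_z\subset\cF^{k+1}$, the family $(\cI^k_z)_{k\geq0}$ is a filtration, to which
$\lambda_k$ and $\xi_k$ are adapted. By the strong Markov property, given $\cI^k_z$ and on
$\{\tau^{k+1}_z<\infty\}$, the variable $G^{k+1}_z$ is distributed as the return under $\pi^k$ starting from $z$.
Hence, by Lemma \ref{known}-(i)-(ii),
$$
\E[\xi_{k+1}\,|\,\cI^k_z]=0\qquad\hbox{and}\qquad\E[\xi_{k+1}^2\,|\,\cI^k_z]\leq C.
$$
For each integer $n$, the partial sums of
$\sum_k\indiq_{\{\lambda_0^2+\dots+\lambda_k^2\leq n\}}\lambda_k\xi_{k+1}$ thus form a martingale with second
moment at most $Cn$, so they converge a.s. By \eqref{hyp}, a.s., all the indicators equal $1$ when
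$n$ is large enough.

\vip

{\it Step 2: conclusion.} The tail $T_k=\sum_{i\geq k}\lambda_i\xi_{i+1}$ tends to $0$. By \eqref{rec},
$Y_k=Q^k(z)+T_k$ satisfies
$$
Y_{k+1}=(1-\lambda_k)Y_k+\lambda_k(m_k+T_k).
$$
Let $c>\limsup_km_k$. For all $k$ from some $k_0$ on, $m_k+T_k\leq c$, so that
$Y_{k+1}-c\leq(1-\lambda_k)(Y_k-c)$. Since $\prod_{k\geq k_0}(1-\lambda_k)=0$ by \eqref{hyp}, we find
$\limsup_kQ^k(z)=\limsup_kY_k\leq c$. This proves the last inequality of the statement, and the first one
follows by changing all signs.
\end{proof}

\section{Convergence of the general algorithm}\label{sgen}

\begin{proof}[Proof of Theorem \ref{gen}]
Fix an outcome for which \eqref{hyp} and the conclusion of Lemma \ref{avg} hold, and set
$$
\delta=\limsup_k\,\max_{x\in\cX}\,[V^*(x)-V_{\pi^k}(x)]\in[0,2\sqrt C].
$$
By \eqref{defq}, we have $0\leq Q^*(z)-Q_{\pi^k}(z)\leq\gamma\max_x[V^*(x)-V_{\pi^k}(x)]$ for all $z\in\cZ$.
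Together with Lemma \ref{avg}, this shows that the lower and upper limits of \emph{both} sequences
$Q_{\pi^k}(z)$ and $Q^k(z)$ belong to the interval
\begin{equation}\label{int}
[Q^*(z)-\gamma\delta,\;Q^*(z)].
\end{equation}
In particular, $Q^k$ is bounded and, as $k\to\infty$,
\begin{equation}\label{two}
Q_{\pi^k}\geq Q^k-\gamma\delta-o(1)\qquad\hbox{and}\qquad Q^k\geq Q^*-\gamma\delta-o(1),
\end{equation}
uniformly on the finite set $\cZ$. For every $x\in\cX$, we then have
\begin{align*}
V_{\pi^k}(x)&\geq\sum_{a\in\cA_x}\pi^k(x,a)Q^k(x,a)-\gamma\delta-o(1)
&&\hbox{by Lemma \ref{known}-(ii) and \eqref{two},}\\
&=\max_{a\in\cA_x}Q^k(x,a)-\gamma\delta-o(1)
&&\hbox{by \eqref{pol}, as $\e_k\to0$ and $Q^k$ is bounded,}\\
&\geq V^*(x)-2\gamma\delta-o(1)
&&\hbox{by \eqref{two} and Lemma \ref{known}-(iii).}
\end{align*}
Thus $\delta\leq2\gamma\delta$, and $\delta=0$ because $\gamma<1/2$. This means that $V_{\pi^k}\to V^*$.
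Finally, the interval \eqref{int} is a single point, so that $Q^k\to Q^*$.
\end{proof}

\begin{rk}
Formula \eqref{pol} was only used in the second line of the last display. Theorem~\ref{gen} therefore holds for
any $\cF^k$-measurable SM policies $\pi^k$ such that a.s., for all $x\in\cX$,
$$
\max_{a\in\cA_x}Q^k(x,a)-\sum_{a\in\cA_x}\pi^k(x,a)Q^k(x,a)\longrightarrow0.
$$
This allows any rule for breaking ties, as well as softmax policies with vanishing temperature.
\end{rk}

\section{Convergence of the first visit algorithm}\label{sfv}

\begin{proof}[Proof of Theorem \ref{fva}]
By the recursive formula for a running average, Algorithm 2 is Algorithm~1 with $Q^0=0$,
$\nu_k(x,a)=\mu_0(x)\pi^k(x,a)$ and $\alpha_k(z)=1/(1+N_k(z))$. The non-zero terms of $(\lambda_k(z))_{k\geq0}$
are, in order, $1,1/2,1/3,\dots$, one for each episode visiting $z$. Hence \eqref{hyp} holds, and
Theorem~\ref{gen} applies, as soon as $N_k(z)\to\infty$ a.s.\ for each $z=(x,a)\in\cZ$.

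\vip

Since $N_k(x)\leq k|\cA_x|$ and $\theta\leq1$, the conditional probability given $\cF^k$ that episode $k+1$
starts from $z$ is
$$
\mu_0(x)\pi^k(x,a)\geq\frac{\mu_0(x)\e_k(x)}{|\cA_x|}\geq\frac{\mu_0(x)}{|\cA_x|(1+k|\cA_x|)}=:p_k.
$$
The numbers $p_k$ are deterministic and $\sum_kp_k=\infty$. For any $n$, the probability that no episode
after the $n$-th starts from $z$ is thus at most $\prod_{k\geq n}(1-p_k)=0$. So $N_k(z)\to\infty$ a.s.
\end{proof}

\section{Counter-example at the endpoint}\label{sce}

When $\gamma=1/2$, the intervals \eqref{int} of a good and of a bad action may touch. We let the two estimates
overtake each other forever on their way to the common endpoint. As in \cite[Example 5.12]{bt},
the episodes favor the non-greedy action at their start.

\begin{proof}[Proof of Proposition \ref{half}]
Let $a_k=0$ for even $k$ and $a_k=1$ for odd $k$. We take $Q^0(e,0)=0$, $Q^0(e,1)=1/2$ and $\e_k=0$, we start
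episode $k+1$ from $(e,a_k)$, and we choose
$$
\alpha_k(e,a_k)=\frac2{k+3}\qquad\hbox{and}\qquad\alpha_k(e,1-a_k)=0.
$$
Then \eqref{hyp} holds. We claim that for all $k\geq0$,
\begin{equation}\label{ind}
Q^k(e,a_k)=1-\frac1{k+1}\qquad\hbox{and}\qquad Q^k(e,1-a_k)=1-\frac1{k+2}.
\end{equation}
This is true for $k=0$. If it is true for some $k$, then $\pi^k$ always plays $1-a_k$, so that
$G^{k+1}_{(e,a_k)}=a_k+(1-a_k)\sum_{t\geq1}2^{-t}=1$ and
$$
1-Q^{k+1}(e,a_k)=\Big(1-\frac2{k+3}\Big)\frac1{k+1}=\frac1{k+3}.
$$
The other estimate is unchanged and $a_{k+1}=1-a_k$, whence \eqref{ind} for $k+1$. Consequently,
$V_{\pi^k}(e)=2(1-a_k)$ for all $k\geq0$.
\end{proof}

\appendix
\section{Proof of the classical facts}\label{app}

\begin{proof}[Proof of Lemma \ref{known}]
We always have $\E[R_{t+1}^2]\leq K$. By the Minkowski inequality, the $L^2$ norm of
$\sum_t\gamma^t|R_{t+1}|$ is at most $\sqrt K/(1-\gamma)$, which gives (i).

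\vip

For a policy $\Pi$ and $(x,a)\in\cZ$, define the policy $\Pi^{x,a}(h,\cdot)=\Pi((x,a,h),\cdot)$.
Conditioning on $X_1$ shows that the mean return under $\Pi$ starting from $(x,a)$ is
$$
U_\Pi(x,a)=r(x,a)+\gamma\sum_{y\in\cX}P(x,a,y)V_{\Pi^{x,a}}(y),
$$
and conditioning on $A_0$ shows that $V_\Pi(x)=\sum_a\Pi(x,a)U_\Pi(x,a)$. If $\Pi=\pi$ is SM, then
$\Pi^{x,a}=\pi$ and $U_\Pi=Q_\pi$, which proves (ii). In general, $V_{\Pi^{x,a}}\leq V^*$, so that
$U_\Pi\leq Q^*$ and $V_\Pi(x)\leq\max_aQ^*(x,a)$. Taking the supremum over $\Pi$ proves (iii).
\end{proof}

\end{document}
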